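\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title{Global rigidity of Thurston's sphere packings on 3-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global rigidity conjectures of He-Xu-Zheng and He-Xu for Thurston's hyperbolic and Euclidean sphere packings on closed 3-manifolds. For arbitrary non-obtuse intersection angles, a packing with $K_{ij}\sin^2\Phi_{ij}\geq0$ is determined among all such packings by its combinatorial scalar curvature, up to scaling in the Euclidean case. An example shows that the sign condition cannot be dropped. We also prove that the combinatorial Ricci curvature determines the packing with no sign condition. The main tool is an inequality between any two tetrahedra with the same intersection angles, obtained from the Gauss-Bonnet formula on the walls of a weighted Voronoi diagram.
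\end{abstract}

\maketitle

\section{Introduction}

Thurston's sphere packings carry circle packings with non-obtuse intersection angles \cite{T} from surfaces to 3-manifolds. The tangential case goes back to Cooper-Rivin \cite{CR}. The general case was taken up by He-Xu \cite{HX} in Euclidean geometry and by He-Xu-Zheng \cite{HXZ} in hyperbolic geometry. Each of these two papers proves a local rigidity theorem and conjectures a global one. In this paper we prove both conjectures.

Let $M$ be a connected closed 3-manifold and let $\mathcal T=\{V,E,F,T\}$ be a triangulation of $M$, with vertices $V$, edges $E$, faces $F$ and tetrahedra $T$. Fix a weight $\Phi:E\to[0,\frac\pi2]$.

\begin{definition}
A Thurston's hyperbolic sphere packing metric on $(M,\mathcal T,\Phi)$ is a map $r:V\to(0,+\infty)$ for which the lengths given by
\begin{equation}\label{eq:length}
\cosh l_{ij}=\cosh r_i\cosh r_j+\sinh r_i\sinh r_j\cos\Phi_{ij}
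\end{equation}
make every $\sigma\in T$ a non-degenerate hyperbolic tetrahedron. Thurston's Euclidean sphere packing metrics are defined in the same way, with $l_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}$.
\end{definition}

\begin{definition}[\cite{G,HX,HXZ}]
Let $\beta_{ij}^\sigma$ be the dihedral angle of $\sigma$ at $\{ij\}$. The combinatorial Ricci curvature and the combinatorial scalar curvature of $r$ are
\[
K_{ij}=2\pi-\sum_{\sigma\supset\{ij\}}\beta^\sigma_{ij},\qquad
K_i=\sum_{j\sim i}K_{ij}\frac{\partial l_{ij}}{\partial r_i}.
\]
Here $\partial l_{ij}/\partial r_i=\cos\theta_{ij}$, where $\theta_{ij}$ is the angle opposite to $r_j$ in the triangle with sides $r_i,r_j,l_{ij}$.
\end{definition}

For $\Phi\equiv0$, global rigidity with respect to $K_i$ was proved by Xu \cite{X}; see also \cite{HHL}. For other weights, the known results are local and involve the sign condition
\begin{equation}\label{eq:sign}
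K_{ij}\sin^2\Phi_{ij}\geq0\qquad\text{for all }\{ij\}\in E.
\end{equation}
The main theorems of \cite{HX,HXZ} say that the scalar curvature determines the metric near a metric satisfying \eqref{eq:sign}, provided that $\Phi$ is constant or has sum greater than $\pi$ on every face. Very recently, Xu-Zheng \cite{XZ} removed this restriction on $\Phi$ from the local theorems. Global rigidity in the class \eqref{eq:sign} is \cite[Conjecture 1.9]{HXZ} in the hyperbolic case and \cite[Conjecture 1]{HX} in the Euclidean case. Our main result is the following.

\begin{theorem}\label{thm:scalar}
Let $\Phi:E\to[0,\frac\pi2]$ be any weight. Suppose $r$ and $r'$ are Thurston's sphere packing metrics on $(M,\mathcal T,\Phi)$ with $K_i(r)=K_i(r')$ for all $i\in V$.
\begin{enumerate}
\item[(a)] In the hyperbolic case, if $r$ and $r'$ satisfy \eqref{eq:sign}, then $r'=r$.
\item[(b)] In the Euclidean case, if at least one of $r$ and $r'$ satisfies \eqref{eq:sign}, then $r'$ is a multiple of $r$.
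\end{enumerate}
\end{theorem}

Part (b) is stronger than the conjecture in \cite{HX}, which imposes \eqref{eq:sign} on both metrics. We do not know whether (a) can be strengthened in the same way. The sign condition cannot be removed altogether.

\begin{theorem}\label{thm:example}
There is a triangulation of $S^3$ with nine vertices which, for $\Phi\equiv\frac\pi2$, carries two distinct hyperbolic sphere packing metrics with the same combinatorial scalar curvature. It also carries two non-proportional Euclidean ones with the same combinatorial scalar curvature.
\end{theorem}

For the Ricci curvature, \cite{HX,HXZ,XZ} prove infinitesimal and local rigidity. We obtain global rigidity with no further hypothesis.

\begin{theorem}\label{thm:ricci}
For any weight $\Phi:E\to[0,\frac\pi2]$, a Thurston's sphere packing metric on $(M,\mathcal T,\Phi)$ is determined by its combinatorial Ricci curvature, up to scaling in the Euclidean case.
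\end{theorem}

The difficulty is that neither the space of metrics nor the condition \eqref{eq:sign} is known to be preserved along a segment joining two metrics, and the former is in general not convex. So positivity of a Hessian does not suffice. We compare the two metrics directly, one tetrahedron at a time.

\begin{theorem}\label{thm:compare}
Let $\sigma$ and $\sigma'$ be non-degenerate hyperbolic tetrahedra generated by radii $r,r'\in\R^4_{>0}$ and the same weight in $[0,\frac\pi2]^6$. Denote their edge lengths by $l_e,l_e'$ and their dihedral angles by $\beta_e,\beta'_e$. Then
\begin{equation}\label{eq:D}
D(\sigma,\sigma'):=\sum_e(\beta_e-\beta_e')\,l_e'+2\vol(\sigma)-2\vol(\sigma')\geq0,
\end{equation}
with equality only if $r'=r$. In the Euclidean case, $D(\sigma,\sigma'):=\sum_e(\beta_e-\beta'_e)l'_e\geq0$, with equality only if $r'$ is a multiple of $r$.
\end{theorem}

To prove Theorem \ref{thm:compare}, we divide $\sigma$ into four curved cells whose walls meet at angles prescribed by $\sigma'$. The Gauss-Bonnet formula on the walls and the Schl\"afli formula then write $D$ as a nonnegative integral plus boundary terms. The boundary terms occur where a cell reaches the opposite face, and we show that they are nonnegative too.

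Several ingredients come from earlier work. In the Euclidean limit our cells form a M\"obius diagram in the sense of Boissonnat-Karavelas \cite{BK}. The idea of using the cells clipped by the tetrahedron, together with a boundary correction, is due to Xu-Zheng \cite{XZ}, who apply it to power cells to prove the infinitesimal form of Theorem \ref{thm:compare}. The function $N$ in Lemma \ref{lem:boundary} is a hyperbolic version of the functional of Izmestiev \cite{I} on generalized convex caps.

The paper is organized as follows. In Section \ref{sec:2}, we construct the diagram and describe its topology. In Section \ref{sec:3}, we prove Theorem \ref{thm:compare}. In Section \ref{sec:4}, we deduce Theorems \ref{thm:scalar} and \ref{thm:ricci} and prove Theorem \ref{thm:example}.

\section{A Voronoi diagram for a pair of tetrahedra}\label{sec:2}

Let $\sigma$ and $\sigma'$ be hyperbolic tetrahedra as in Theorem \ref{thm:compare}, with vertices labelled $1,2,3,4$. Primes refer to $\sigma'$. Set $\eta_{ij}=\cos\Phi_{ij}$, $\eta_{ii}=-1$ and $l_{ii}=0$, so that \eqref{eq:length} also holds for $i=j$. We place $\sigma$ in the hyperboloid $\Hy^3\subset\R^{3,1}$, with vertices $x_1,\dots,x_4$. Let $F_k$ be the face opposite to $x_k$ and $\Pi_k$ its plane. Let $\bar x_k$ be the foot of $x_k$ on $\Pi_k$, and $H_k=d(x_k,\bar x_k)$.

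\subsection{Weighted distance functions}

Set $u_i=\sinh r_i'/\sinh r_i$. For $y\in\Hy^3$, define
\[
\rho_i=d(y,x_i),\qquad \sinh\rho_i'=u_i\sinh\rho_i,\qquad
q_i=\frac{d\rho_i'}{d\rho_i}=\frac{\tanh\rho_i'}{\tanh\rho_i},\qquad
\varphi_i(y)=\int_{r_i}^{\rho_i}\tanh\rho_i'\,d\rho_i .
\]
Let $p_i=p_i(y)$ be the point at distance $\rho_i'$ from $y$ on the ray from $y$ through $x_i$. Then $-\nabla\varphi_i(y)$ is the position of $p_i$ in the Klein model centered at $y$. In particular, $|\nabla\varphi_i|<1$.

Set $a_i=u_i\cosh r_i$, $b_i=\cosh r_i'$ and
\[
a_i(s)=a_i\cosh s+b_i\sinh s,\qquad b_i(s)=a_i\sinh s+b_i\cosh s .
\]
As functions of $\varphi_i$, each of $u_i\cosh\rho_i$ and $\cosh\rho_i'$ is the derivative of the other. Hence
\begin{equation}\label{eq:ab}
u_i\cosh\rho_i=a_i(\varphi_i),\qquad \cosh\rho_i'=b_i(\varphi_i).
\end{equation}
The quantity $a_i(s)a_j(s)-b_i(s)b_j(s)$ does not depend on $s$. Evaluating it at $s=0$ and using \eqref{eq:length}, we get
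\begin{equation}\label{eq:gram}
\cosh l_{ij}'=u_iu_j\cosh l_{ij}-a_i(s)a_j(s)+b_i(s)b_j(s).
\end{equation}

It is convenient to use the space $\R^{4,2}=\R^{3,1}\oplus\R^2$ of Lie sphere geometry, with the quadratic form $\langle x,x\rangle+a^2-b^2$. Set
\[
\xi_i=(u_ix_i,a_i,-b_i),\qquad Y(y,s)=(y,\cosh s,\sinh s).
\]
The vectors $Y(y,s)$ are null, and distinct pairs $(y,s)$ give distinct lines. By \eqref{eq:gram}, $\langle\xi_i,\xi_j\rangle=-\cosh l_{ij}'$. So the $\xi_i$ span a copy of $\R^{3,1}$, in which they are the vertices of $\sigma'$.

\begin{lemma}\label{lem:basic}
Let $i\neq j$.
\begin{enumerate}
\item[(a)] If $\varphi_i(y)=\varphi_j(y)$, then $d(p_i,p_j)=l_{ij}'$.
\item[(b)] The number $\langle Y(y,\varphi_i(y)),\xi_j\rangle$ has the sign of $\varphi_i(y)-\varphi_j(y)$.
\item[(c)] If $\Phi_{ij}>0$, then $\min(\varphi_i,\varphi_j)<0\leq\varphi_k$ on the edge $x_ix_j$ for $k\neq i,j$. The edge contains exactly one point $m_{ij}$ with $\varphi_i=\varphi_j$, and this is an interior point.
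\end{enumerate}
\end{lemma}

\begin{proof}
(a) The triangles $yx_ix_j$ and $yp_ip_j$ have the same angle at $y$, so
\[
\cosh d(p_i,p_j)=\cosh\rho_i'\cosh\rho_j'+u_iu_j(\cosh l_{ij}-\cosh\rho_i\cosh\rho_j).
\]
This equals $\cosh l_{ij}'$ by \eqref{eq:ab} and \eqref{eq:gram}.

(b) With $s=\varphi_i(y)$,
\[
\langle Y(y,s),\xi_j\rangle=a_j(s)-a_j(\varphi_j)
=\tfrac12(e^{s}-e^{\varphi_j})\big[a_j+b_j-(a_j-b_j)e^{-s-\varphi_j}\big].
\]
At a common point of the spheres $\rho_i=r_i$ and $\rho_j=r_j$, the bracket is $2b_j>0$. Suppose it vanishes at some $y$. Then $a_j(s)=u_j\cosh\rho_j$ and $b_j(s)=-\cosh\rho_j'$. Since $l_{ij}\leq\rho_i+\rho_j$, \eqref{eq:gram} gives $\cosh l_{ij}'\leq\sinh\rho_i'\sinh\rho_j'-\cosh\rho_i'\cosh\rho_j'<0$, which is absurd. So the bracket is positive on $\Hy^3$.

(c) The first inequality holds because $l_{ij}<r_i+r_j$. Write a point of the edge as $y=\lambda x_i/\sinh r_i+\mu x_j/\sinh r_j$ with $\lambda,\mu\geq0$, and set $m=\lambda\coth r_i+\mu\coth r_j$. Then $1=m^2-(\lambda^2+\mu^2-2\eta_{ij}\lambda\mu)$, so $m\geq1$. Therefore
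\[
\cosh\rho_k=m\cosh r_k+(\lambda\eta_{ik}+\mu\eta_{jk})\sinh r_k\geq\cosh r_k .
\]
Finally, $\varphi_i-\varphi_j$ increases strictly from $x_i$ to $x_j$. It changes sign because $l_{ij}>\max(r_i,r_j)$.
\end{proof}

Let $x_{k^*}$ be the mirror image of $x_k$ in $\Pi_k$, and give it the radii $r_k$ and $r_k'$. Define $t_k$ by
\[
\sinh t_k=u_k\sinh H_k .
\]
For $y\in\Pi_k$, the point $p_k(y)$ has distance $t_k$ from $\Pi_k$. Formula \eqref{eq:gram} and Lemma \ref{lem:basic}(a) remain valid for the index $k^*$, with $l'_{ik^*}=l'_{ik}$, $l_{kk^*}=2H_k$ and $l'_{kk^*}=2t_k$.

\subsection{Generic pairs}

When $k$ is fixed, $h'_{ij}$ denotes the altitude from the vertex $k$ in the face $\{ijk\}$ of $\sigma'$. We call $(\sigma,\sigma')$ \emph{generic} if $0<\Phi<\frac\pi2$ and, for all distinct $i,j,k$,
\begin{equation}\label{eq:generic}
t_k\notin\{H_k',\,l'_{ik},\,h'_{ij}\},\qquad \bar x_k\neq x_i,\qquad \varphi_i(\bar x_k)\neq\varphi_k(\bar x_k).
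\end{equation}

\begin{lemma}\label{lem:dense}
Generic pairs are dense among all pairs.
\end{lemma}

\begin{proof}
We may assume $0<\Phi<\frac\pi2$. The conditions are open, so it suffices to obtain each of them by a small perturbation. Let $\kappa_i=\coth r_i$, let $G=(\kappa_i\kappa_j+\eta_{ij})_{4\times4}$, and let $G_k$ be $G$ without its $k$-th row and column. Then
\[
\frac{\sinh^2t_k}{\sinh^2r_k'}=\frac{\sinh^2H_k}{\sinh^2r_k}=-\frac{\det G}{\det G_k}.
\]
The denominator does not involve $\kappa_k$. The numerator is a polynomial in $\kappa_k$ with linear coefficient
\[
-2\sum_{j\neq k}\kappa_j\big[\eta_{jk}(1-\eta_{il}^2)+\eta_{ij}\eta_{ik}+\eta_{jl}\eta_{kl}+\eta_{il}(\eta_{ij}\eta_{kl}+\eta_{jl}\eta_{ik})\big]<0,
\]
where $\{i,l\}$ is the complement of $\{j,k\}$; see \cite[Section 2]{HXZ}. So by varying $r_k$ we obtain the first condition, and also $H_k\neq r_k$. When $H_k\neq r_k$, the value $\varphi_k(\bar x_k)$ is strictly monotone in $r_k'$, while $\varphi_i(\bar x_k)$ does not depend on $r_k'$. This gives the third condition. For the second, vary $\Phi_{jk}$ so that the angle $x_jx_ix_k$ is not right.
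\end{proof}

From now until Proposition \ref{prop:generic}, the pair is generic. On $\sigma$, set $\varphi=\min_i\varphi_i$ and
\[
C_i=\{\varphi_i=\varphi\},\qquad \Sigma_{ij}=C_i\cap C_j,\qquad
\Gamma_k=\bigcap_{i\neq k}C_i,\qquad \Omega_k=C_k\cap F_k .
\]
By Lemma \ref{lem:basic}(c), $\Omega_k$ lies in the interior of $F_k$, and $\Sigma_{ij}$ meets the edges of $\sigma$ only at $m_{ij}$.

We double $\sigma$, together with its cells $C_i$, along $\partial\sigma$. Near an interior point of $F_k$, the double is the union of $\sigma$ and its mirror image, and $\varphi$ is the minimum of $\varphi_1,\dots,\varphi_4,\varphi_{k^*}$. An index is \emph{active} at $y$ if it attains the minimum.

By Lemma \ref{lem:basic}(a), the points $p_i(y)$ with $i$ active have mutual distances $l'_{ij}$. They are the vertices of a non-degenerate simplex. This is clear if they span a face of $\sigma'$ or $\sigma'$ itself. For the active sets $\{i,k,k^*\}$ and $\{i,j,k,k^*\}$, degeneracy would mean $t_k=l'_{ik}$ and $t_k=h'_{ij}$ respectively. Five active indices would force $t_k=H_k'$. Thus the gradients of the active functions are affinely independent, and all intersections of cells are transverse.

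The \emph{walls} of the doubled diagram are therefore compact surfaces with corners. They are the $\Omega_k$, which separate $k$ from $k^*$, and the surfaces $\widehat\Sigma_{ij}$ obtained by doubling $\Sigma_{ij}$ along its intersection with the two faces through $x_ix_j$. We write $l'_W$ for $2t_k$ in the first case and for $l'_{ij}$ in the second. A wall between $i$ and $j$ meets the axis $x_ix_j$ in at most one point, its \emph{pole}. The pole is $m_{ij}$ or $\bar x_k$, and it is an interior point of the wall. Away from the pole, $s=\varphi$ and the angle $\vartheta$ of rotation about the axis are coordinates on the wall.

A \emph{vertex} of the diagram is a point $v$ with four active indices. Let $\tau_v$ be the tetrahedron spanned by the four points $p_i(v)$. A vertex is either a \emph{center}, interior to a copy of $\sigma$, in which case $\tau_v\cong\sigma'$, or a \emph{corner} on a face $F_k$, with active set $\{i,j,k,k^*\}$. Write $\sum\lambda_i\nabla\varphi_i(v)=0$ with $\sum\lambda_i=1$. The $\lambda_i$ are the barycentric coordinates of $v$ in $\tau_v$, in the Klein model centered at $v$. Along the curve leaving $v$ on which only the index $i$ ceases to be active, we have at $v$
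\begin{equation}\label{eq:vertex}
d\varphi=-\lambda_i\,d(\varphi_i-\varphi),\qquad d(\varphi_i-\varphi)>0 .
\end{equation}

\subsection{The diagram on a face}

We describe $F_4$; the other faces are similar. Let $\psi=\min(\varphi_1,\varphi_2,\varphi_3)$ on $F_4$. Define the \emph{sectors} $Q_i=\{\varphi_i=\psi\}$ and the \emph{arms} $\gamma_{ij}=Q_i\cap Q_j$.

\begin{lemma}\label{lem:face}
The three sectors have exactly one common point $o_4$. Each $\gamma_{ij}$ is an arc from $m_{ij}$ to $o_4$ along which $\psi$ increases. Each component of $\Omega_4$ is a disc of one of the following types.
\begin{enumerate}
\item[(i)] A \emph{cap} meets each arm in a segment ending at $o_4$ and has one boundary arc in each sector. In this case $t_4<H_4'$, or $\beta'_{12},\beta'_{13},\beta'_{23}$ are all acute.
\item[(ii)] An \emph{island} meets no arm.
\item[(iii)] A \emph{lens} meets exactly one arm, in a segment, and has one boundary arc in each adjacent sector.
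\item[(iv)] A \emph{band} meets exactly two arms, say $\gamma_{12}$ and $\gamma_{13}$, each in a segment. It has one boundary arc in each of $Q_2$ and $Q_3$, and two in $Q_1$, both joining $\gamma_{12}$ to $\gamma_{13}$. In this case $\beta'_{12}$ and $\beta'_{13}$ are obtuse.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $Y(y)=Y(y,\psi(y))$, $y\in F_4$, lie in $\operatorname{span}(x_1,x_2,x_3)\oplus\R^2$. This space is the orthogonal sum of $U=\operatorname{span}(\xi_1,\xi_2,\xi_3)$ and a plane $U_0$ of signature $(1,1)$. A common point of the sectors gives a null line in $U_0$, so there are at most two. The arm $\gamma_{12}$ is a compact 1-manifold whose end points are $m_{12}$ and these common points, so their number is odd. Hence there is exactly one. Since $s$ is a coordinate on $\gamma_{ij}\setminus\{m_{ij}\}$ and is smallest at $m_{ij}$, the statement about the arms follows.

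Let $Y_0=Y(o_4)$, and let $Y_\infty\in U_0$ be the null vector with $\langle Y_0,Y_\infty\rangle=-\frac12$. For $y\neq o_4$, Lemma \ref{lem:basic}(b) shows that the $U$-component of $Y(y)$ is nonzero and orthogonal to one of the timelike vectors $\xi_i$. It is therefore spacelike. As $Y(y)$ is null, its $Y_0$-coefficient $c(y)$ does not vanish, and so it is positive by continuity. Thus
\[
Y(y)=c(y)\big(\zeta+Y_0+|\zeta|^2Y_\infty\big),
\]
where $\zeta$ is a continuous injection of $F_4$ into
\[
\mathcal C=\{\zeta\in U:\max_{i\leq3}\langle\zeta,\xi_i\rangle=0\}.
\]
The set $\mathcal C$ is the boundary of a simplicial cone, so it is a topological plane. Its three facets correspond to the sectors and its three edges to the arms. The edge corresponding to $\gamma_{ij}$ is spanned by the outer unit normal $\nu_{ij}$ of the triangle $\xi_1\xi_2\xi_3$ along $\xi_i\xi_j$, and
\begin{equation}\label{eq:nu}
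\langle\nu_{ij},\xi_4\rangle=-\sinh h'_{ij}\cos\beta'_{ij}.
\end{equation}

By Lemma \ref{lem:basic}(b), $y\in\Omega_4$ if and only if $\mu(\zeta(y))\leq0$, where
\[
\mu(\zeta)=A|\zeta|^2-\langle\zeta,\xi_4\rangle+B,\qquad A=-\langle Y_\infty,\xi_4\rangle,\quad B=-\langle Y_0,\xi_4\rangle .
\]
The components of $\xi_4$ in $U$, in $U_0$ and along the normal of $\Pi_4$ have squared norms $-\cosh^2H_4'$, $-4AB$ and $\sinh^2t_4$. These add up to $-1$, so
\[
4AB=\sinh^2t_4-\sinh^2H_4'\neq0 .
\]
Since $\Omega_4$ is compact and lies in the interior of $F_4$, invariance of domain shows that $\zeta(\Omega_4)$ is a union of compact components of $\{\mu\leq0\}\subset\mathcal C$. We find these components by looking at $\mu$ on each ray of $\mathcal C$.

If $A>0>B$, then $t_4<H_4'$, and $\{\mu\leq0\}$ meets every ray in an initial segment. This gives a cap.

If $A<0$, then $\mu$ is concave on rays, so each point of $\{\mu\leq0\}$ is joined within its ray to $0$ or to infinity. A compact component must contain $0$, and it exists only if $B<0$ and $\mu$ takes a positive value on every ray. It is then a cap. Moreover $\langle\nu,\xi_4\rangle<0$ for every direction $\nu$, so the three angles are acute by \eqref{eq:nu}.

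If $A,B>0$, the ray with unit direction $\nu$ meets $\{\mu\leq0\}$ exactly when $\langle\nu,\xi_4\rangle\geq2\sqrt{AB}$, and then in a segment or a point. By \eqref{eq:nu}, the direction $\nu_{ij}$ can occur only if $\beta'_{ij}$ is obtuse. At least one of the three angles is acute. So each component of $\Omega_4$ is a disc lying over an arc of directions which contains at most two of the $\nu_{ij}$. This gives an island, a lens or a band.
\end{proof}

\subsection{Topology of the walls}

A point of $\sigma$ is determined by its distances to three vertices. So $\varphi$ identifies the compact 1-manifold $\Gamma_k$ with a finite union of intervals in $\R$, each with a lower and an upper end.

\begin{lemma}\label{lem:curves}
The two corners of a lens or a band on one arm are consecutive ends of some $\Gamma_k$, separated by an interval disjoint from $\Gamma_k$, which we call a \emph{gap}. Let $\widetilde\Gamma_k$ be the union of $\Gamma_k$ and its gaps. Then $\widetilde\Gamma_k$ is empty if $F_k$ carries a cap. Otherwise it is an interval from $o_k$ to a center or to a corner of a cap. The number of centers in $\sigma$ plus the number of caps is $1$.
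\end{lemma}

\begin{proof}
Take $k=4$. The ends of $\Gamma_4$ are the centers, the corners with $1,2,3$ active, and $o_4$ if $F_4$ carries no cap. Since $o_4\in F_4$, any other point is farther than $o_4$ from one of $x_1,x_2,x_3$. So $o_4$ is a lower end. A center has all $\lambda_i>0$, so it is an upper end by \eqref{eq:vertex}.

Now suppose a component of $\Omega_3$ meets the arm of $F_3$ starting at $m_{12}$ in the segment $s_1\leq s\leq s_2$. For $s_1<s<s_2$, the point of the arm at level $s$ has $\varphi_3<s$. Rotating it through $\sigma$ about $x_1x_2$ brings it closer to $x_3$. Hence $\Sigma_{12}$, and with it $\Gamma_4$, has no point at level $s$. So the corner at level $s_1$ is an upper end of $\Gamma_4$. For a lens or a band, the corner at level $s_2$ is the next lower end. The faces $F_1$ and $F_2$ are treated in the same way.

Thus $o_4$ is the only possible lower end of $\widetilde\Gamma_4$. Its upper ends are all the centers and one corner of each cap on $F_1,F_2,F_3$. The lemma follows.
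\end{proof}

For an edge $e$, let $L_e$ be the number of lenses and bands meeting one of the two arms at $m_e$. Let $B_e$ be the number of bands with two boundary arcs in $\Sigma_e$, and $I_e$ the number of islands with boundary in $\Sigma_e$.

\begin{lemma}\label{lem:euler}
$\chi(\widehat\Sigma_e)\leq1+L_e+2B_e-2I_e$.
\end{lemma}

\begin{proof}
Let $e=\{ij\}$, and let $k,l$ be the other two indices. The surface $\Sigma_e$ is planar. Let $n$ be the number of its boundary circles which do not bound islands.

We first show that each component of $\Sigma_e$ has such a circle. The space $\{\xi_i,\xi_j\}^\perp$ has signature $(3,1)$, so its null lines form a round sphere, in which $y\mapsto Y(y,\varphi(y))$ embeds $\Sigma_e$. These vectors have negative mutual products because $|\nabla\varphi_i|<1$, so they lie in one half of the null cone. Lying on the inner side of $\Pi_i$ or $\Pi_j$ is a linear condition on $Y$. Hence the boundary of an island is a full round circle, bounding a disc that contains $\Sigma_e$. A component bounded only by islands would be such a disc, or the intersection of two of them. It would then be all of $\Sigma_e$, which is impossible because $m_e\in\partial\Sigma_e$. So there are at most $n$ components, and $\chi(\Sigma_e)\leq n-I_e$.

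The $n$ circles are made up of $\Gamma_k$, $\Gamma_l$, the two arms at $m_e$ minus the interiors of $\Omega_k$ and $\Omega_l$, and boundary arcs of $\Omega_i$ and $\Omega_j$. We modify this abstract 1-manifold as follows.
\begin{enumerate}
\item A boundary arc with both ends on the same arm joins the ends of a gap. Replace it by the gap.
\item For each of the $L_e$ lenses and bands, cut at the two corners, and insert the missing segment of the arm and the corresponding gap.
\item For each of the $B_e$ bands, replace its two arcs by its two gaps.
\end{enumerate}
Operation (1) does not change the number of circles. Operations (2) and (3) cut at two places and rejoin the ends, so each changes it by at most one. The result consists of $\widetilde\Gamma_k$, $\widetilde\Gamma_l$ and the two arms. If $F_k$ or $F_l$ carries a cap, its arm is shortened; if $F_i$ or $F_j$ carries a cap, there is one more arc. By Lemma \ref{lem:curves}, this is a single circle in every case. Hence $n\leq1+L_e+B_e$.

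Finally, $\Sigma_e\cap(F_k\cup F_l)$ consists of $1+L_e$ intervals, so $\chi(\widehat\Sigma_e)=2\chi(\Sigma_e)-1-L_e$.
\end{proof}

\section{Comparison of two tetrahedra}\label{sec:3}

For a hyperbolic tetrahedron $\tau$, set $f(\tau)=\sum_e\beta_el_e+2\vol(\tau)$. The Schl\"afli formula $2\,d\vol=-\sum_el_e\,d\beta_e$ (see \cite{M}) gives $df=\sum_e\beta_e\,dl_e$.

\subsection{A Gauss-Bonnet formula for the diagram}

Let $W$ be a wall between $i$ and $j$. For $y\in W$, let $\phi_{ij}$ and $\phi_{ji}$ be the angles of the triangle $yx_ix_j$ at $x_i$ and $x_j$. These angles and the distances $\rho_i,\rho_j$ depend only on $s$. A dot denotes $d/ds$. Set
\[
w_W=\rho_i'\cos\phi_{ij}+\rho_j'\cos\phi_{ji},\qquad J_W=-\int_W\dot w_W\,ds\,d\vartheta .
\]
At the pole, $w_W=\rho_i'+\rho_j'=l_W'$ by Lemma \ref{lem:basic}(a).

\begin{lemma}\label{lem:GB}
Summing over the walls $W$ and the vertices $v$ of the doubled diagram, we have
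\[
\sum_WJ_W=\sum_el_e'\big(2\beta_e+2\pi\chi(\widehat\Sigma_e)-2\pi\big)+4\pi\sum_kt_k\,\chi(\Omega_k)-\sum_vf(\tau_v).
\]
\end{lemma}

\begin{proof}
Consider the curves on which three indices $i,j,k$ are active, starred indices being allowed. Only finitely many of their points lie in the plane of $x_i,x_j,x_k$, because such points give null lines in a plane of signature $(1,1)$, as in Lemma \ref{lem:face}. Cut the curves at these points and at the vertices. On each resulting arc $c$, the three gradients are linearly independent, so $s$ is a parameter. Orient $c$ by increasing $s$.

For $y\in c$, let $P$ be the tetrahedron $yp_ip_jp_k$. For the wall $W$ between $i$ and $j$, let $\alpha_W$ be the dihedral angle of $yx_ix_jx_k$ at $x_ix_j$, and let $\alpha_W'$ be that of $P$ at $p_ip_j$.

\emph{Step 1: Green's formula.} Let $W^\circ$ be $W$ with its pole, if there is one, replaced by a boundary circle of constant $s$. Let $\Theta_W$ be the total angle at the pole, and $\Theta_W=0$ if there is no pole. Near $c$ we may take $\vartheta=\alpha_W$. Since the distance to $x_k$ increases with $\vartheta$, the wall lies on the side of larger $\vartheta$. Green's formula gives
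\begin{equation}\label{eq:green}
J_W=l_W'\Theta_W-\sum_c\int_cw_W\,d\alpha_W .
\end{equation}

\emph{Step 2: turning of the boundary.} Give $W$ the metric $g_{\Hy}-d\varphi^2$, which is positive definite. In the coordinates $(s,\vartheta)$, it is diagonal with coefficients depending only on $s$. So it is conformal to the flat metric of a cylinder, in which the direction of $\partial_s$ is parallel.

For $X\in T_yW$, set $\Xi(X)=X-d\varphi(X)\,y\in\R^{3,1}$. For every index $a$,
\[
\langle p_a,\Xi(X)\rangle=\cosh\rho_a'\cdot d(\varphi-\varphi_a)(X),\qquad \langle y,\Xi(X)\rangle=d\varphi(X).
\]
Hence $\Xi$ is an isometry of $T_yW$ onto the Euclidean plane $\{p_i,p_j\}^\perp$. It takes the outer conormal along $c$ to the direction of the projection of $p_k$, and $\partial_s$ to the direction of the projection of $y$. Angles between such projections are dihedral angles about the line $p_ip_j$. So the outer conormal makes the angle $\alpha_W'$ with $\partial_s$, on the side of smaller $\vartheta$. Likewise, the exterior angle of $W$ at a vertex $v$ is the dihedral angle $\beta_W(\tau_v)$ of $\tau_v$ at $p_ip_j$. The Gauss-Bonnet formula in the flat metric gives
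\begin{equation}\label{eq:turn}
2\pi\chi(W^\circ)=-\sum_c\int_cd\alpha_W'+\sum_{v\in W}\beta_W(\tau_v).
\end{equation}

\emph{Step 3: the Schl\"afli formula.} The tetrahedra $P$ and $yx_ix_jx_k$ have the same dihedral angles at the edges through $y$. Let $\delta_i$ be the one at $yx_i$. The link of $x_i$ in $yx_ix_jx_k$ is a spherical triangle with a fixed side, adjacent angles $\alpha_{ij},\alpha_{ik}$, and opposite angle $\delta_i$. The dual cosine law gives
\[
d\delta_i=-\cos\phi_{ij}\,d\alpha_{ij}-\cos\phi_{ik}\,d\alpha_{ik}.
\]
Applying the Schl\"afli formula to $P$ and summing over the three walls along $c$, we get
\begin{equation}\label{eq:schl}
\sum_{W\supset c}\big(w_W\,d\alpha_W-l_W'\,d\alpha_W'\big)=2\,d\vol(P).
\end{equation}

At an end of $c$ which is not a vertex, $\vol(P)=0$. At a vertex $v$, the four tetrahedra $P$ are the cones from $v$ over the faces of $\tau_v$. By \eqref{eq:vertex}, $v$ is the upper end of the arc omitting $i$ if $\lambda_i>0$, and its lower end if $\lambda_i<0$. So the four signed volumes add up to $\vol(\tau_v)$, and $\sum_c\int_cd\vol(P)=\sum_v\vol(\tau_v)$. Combining \eqref{eq:green}, \eqref{eq:turn} and \eqref{eq:schl} yields
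\[
\sum_WJ_W=\sum_Wl_W'\big(\Theta_W+2\pi\chi(W^\circ)\big)-\sum_vf(\tau_v).
\]
The bracket equals $2\beta_e+2\pi\chi(\widehat\Sigma_e)-2\pi$ for $W=\widehat\Sigma_e$, and $2\pi\chi(\Omega_k)$ for $W=\Omega_k$.
\end{proof}

\subsection{The interior term}

Define
\begin{equation}\label{eq:I}
\mathcal I=\sum_{i<j}\int_{\Sigma_{ij}}\frac{\cosh\rho_i\cosh\rho_j}{\sinh l_{ij}}\,\frac{(q_i-q_j)^2}{q_iq_j}\,ds\,d\vartheta
+\sum_i\int_{C_i}(q_i-1)^2(q_i+2)\,d\vol .
\end{equation}
Both integrands are nonnegative.

\begin{lemma}\label{lem:interior}
$\frac12\sum_WJ_W+2\vol(\sigma)=\mathcal I$.
\end{lemma}

\begin{proof}
Let $W$ be a wall between $i$ and $j$, and let $\delta$ be the angle $x_iyx_j$. Since $\dot\rho_i=\coth\rho_i'$, the cosine law and its derivative give
\begin{align*}
\cos\phi_{ij}&=\frac{\sinh\rho_i\sinh\rho_j}{\sinh l_{ij}}\,(\coth\rho_j-\cos\delta\coth\rho_i),\\
\sin\phi_{ij}\,\dot\phi_{ij}&=\frac{\sinh\rho_j}{\sinh\rho_i\sinh l_{ij}}\,(\coth\rho_j'-\cos\delta\coth\rho_i').
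\end{align*}
In the following combination the terms with $\cos\delta$ cancel:
\[
\cosh^2\rho_i\tanh\rho_i'\,\sin\phi_{ij}\,\dot\phi_{ij}-\coth\rho_i\cos\phi_{ij}
=\frac{\cosh\rho_i\cosh\rho_j}{\sinh l_{ij}}\Big(\frac{q_i}{q_j}-1\Big).
\]
Set $g_i=\rho_i'-\cosh^2\rho_i\tanh\rho_i'$. Using $\dot\rho_i'=\coth\rho_i$, we obtain
\begin{equation}\label{eq:split}
-\dot w_W=\frac{\cosh\rho_i\cosh\rho_j}{\sinh l_{ij}}\,\frac{(q_i-q_j)^2}{q_iq_j}
+g_i\sin\phi_{ij}\,\dot\phi_{ij}+g_j\sin\phi_{ji}\,\dot\phi_{ji}.
\end{equation}

Consider the vector field $X_i=(g_i/\sinh^2\rho_i)\nabla\rho_i$, which is regular at $x_i$. Since $d\rho_i'/d\rho_i=q_i$ and $\tanh\rho_i'=q_i\tanh\rho_i$, we have $dg_i/d\rho_i=(q_i^3-3q_i)\sinh^2\rho_i$. Thus $\operatorname{div}X_i=q_i^3-3q_i$.

The solid angle element of $W$ seen from $x_i$ is $\sin\phi_{ij}\,|\dot\phi_{ij}|\,ds\,d\vartheta$. Moreover, $\dot\phi_{ij}$ has the sign of
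\[
\langle\nabla\rho_i,\nabla(\varphi_i-\varphi_j)\rangle=\tanh\rho_i'-\cos\delta\tanh\rho_j' .
\]
So the last two terms of \eqref{eq:split} are the fluxes of $X_i$ and $X_j$ out of their cells. For $W=\Omega_k$, the first term of \eqref{eq:split} vanishes and the two fluxes are equal. The field $X_i$ is tangent to the faces through $x_i$. By the divergence theorem, $\frac12\sum_WJ_W$ is the first sum in \eqref{eq:I} plus $\sum_i\int_{C_i}(q_i^3-3q_i)\,d\vol$. It remains to note that $q^3-3q+2=(q-1)^2(q+2)$.
\end{proof}

\subsection{The boundary terms}

This subsection involves only $\sigma'$, and we take $k=4$. For distinct $i,j\leq3$ and $0<t<h'_{ij}$, let $\tau_{ij}(t)$ be the tetrahedron $ij44^*$ whose faces $ij4$ and $ij4^*$ are copies of the face $\{ij4\}$ of $\sigma'$, and whose edge $44^*$ has length $2t$. Thus $\tau_v=\tau_{ij}(t_4)$ for a corner $v$ on $\gamma_{ij}$. Let $\bar4$ be the midpoint of $44^*$, and let $\omega_{ij}\in(0,\pi)$ be the angle of the triangle $ij\bar4$ at $\bar4$. This is the dihedral angle at $44^*$. Setting $f_{ij}(t)=\frac12f(\tau_{ij}(t))$, we have $df_{ij}/dt=\omega_{ij}$. Define
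\begin{gather*}
N_i=2\pi(l'_{i4}-t),\qquad N_{ij}=2f_{ij}-\pi l'_{ij}-2\pi t,\\
N=f_{12}+f_{13}+f_{23}-2\pi t-f(\sigma').
\end{gather*}

\begin{lemma}\label{lem:boundary}
The following hold whenever the terms are defined.
\begin{enumerate}
\item[(a)] $N_{ij}\geq0$.
\item[(b)] If $\beta'_{12}$ and $\beta'_{13}$ are obtuse, then $N_{12}+N_{13}-N_1\geq0$.
\item[(c)] If $t<H_4'$, or if $\beta'_{12},\beta'_{13},\beta'_{23}$ are all acute, then $N\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, we may assume that no face angle or dihedral angle of $\sigma'$ is right.

(a) We have $dN_{ij}/dt=2\omega_{ij}-2\pi<0$. At $t=h'_{ij}$, the tetrahedron $\tau_{ij}$ is flat. If the face $\{ij4\}$ has acute angles at $i$ and $j$, then $\tau_{ij}$ is a convex quadrilateral, with dihedral angle $\pi$ at the diagonals $ij$ and $44^*$ and $0$ elsewhere. So $N_{ij}=0$. If the angle at $i$ is obtuse, the dihedral angle is $\pi$ at the three edges through $i$ and $0$ elsewhere. So $N_{ij}=N_i\geq0$.

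(b) Let $\alpha_2$ and $\alpha_3$ be the angles at the vertex $1$ in the faces $\{124\}$ and $\{134\}$. Let $\bar\alpha_2$ and $\bar\alpha_3$ be the angles at $1$ in the triangles $12\bar4$ and $13\bar4$. Then $\cos\alpha_j=\cos\bar\alpha_j\cos\epsilon$, where $\epsilon$ is the angle $41\bar4$, which does not depend on $j$. Therefore
\begin{equation}\label{eq:same}
\bar\alpha_2+\bar\alpha_3-\pi\quad\text{has the sign of}\quad\alpha_2+\alpha_3-\pi\quad\text{for all }t .
\end{equation}
In a spherical triangle, two sides have sum greater than $\pi$ exactly when the opposite angles do. Applied to the link of $1$ in $\sigma'$, this gives $\alpha_2+\alpha_3>\pi$. Hence $\omega_{12}+\omega_{13}<2\pi-\bar\alpha_2-\bar\alpha_3<\pi$, so $N_{12}+N_{13}-N_1$ is decreasing.

Say $\alpha_2\geq\alpha_3$. Then $\alpha_2$ is obtuse and $\sin\alpha_2\leq\sin\alpha_3$, so $h'_{12}\leq h'_{13}$. At the end point $t=h'_{12}$, we have $N_{12}=N_1$ and $N_{13}\geq0$ by (a). This proves (b).

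(c) We have $dN/dt=\Theta-2\pi$, where $\Theta=\omega_{12}+\omega_{13}+\omega_{23}$.

Suppose first that the three angles are acute. At $t=H_4'$, the three tetrahedra $ij4\bar4$ tile $\sigma'$, so $N=dN/dt=0$. Let $\bar\alpha_i^\pm$ be the angles at $i$ of the two triangles $ij\bar4$ containing $i$. Their sum is less than $\pi$ at $t=H_4'$, and hence for all $t$ by \eqref{eq:same}. The length $\bar l_i$ of $i\bar4$ decreases with $t$, and
\[
\frac{\partial\Theta}{\partial\bar l_i}=-\frac{\cot\bar\alpha_i^++\cot\bar\alpha_i^-}{\sinh\bar l_i}<0 .
\]
So $N$ is convex, and $N\geq0$.

Now suppose that one of the angles is obtuse and $t<H_4'$. If $\Theta(t)=2\pi$, the three tetrahedra $ij4\bar4$ tile a copy of $\sigma'$ of height $t$, which is impossible. As $t\to0$, $\Theta$ tends to the sum of the face angles of $\sigma'$ at $4$, which is less than $2\pi$. So $N$ decreases on $(0,H_4')$, and it suffices to show $N(H_4')\geq0$.

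At $t=H_4'$, the tetrahedron $\sigma'$ is the signed sum of the tetrahedra $ij4\bar4$, with a minus sign when $\beta'_{ij}$ is obtuse. Compare the volumes and the dihedral angles. If only $\beta'_{12}$ is obtuse, then
\[
f(\sigma')=f_{13}+f_{23}-f_{12}+\pi l'_{12},
\]
so $N=N_{12}$. If $\beta'_{12}$ and $\beta'_{13}$ are obtuse, then
\[
f(\sigma')=f_{23}-f_{12}-f_{13}+\pi l'_{12}+\pi l'_{13}+2\pi l'_{14},
\]
so $N=N_{12}+N_{13}-N_1$. Parts (a) and (b) finish the proof.
\end{proof}

\begin{proposition}\label{prop:generic}
For a generic pair, $D(\sigma,\sigma')\geq\mathcal I$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:GB} and \ref{lem:interior},
\[
D(\sigma,\sigma')-\mathcal I=\frac12\sum_vf(\tau_v)-f(\sigma')-\pi\sum_el_e'\big(\chi(\widehat\Sigma_e)-1\big)-2\pi\sum_kt_k\,\chi(\Omega_k).
\]
A center of $\sigma$ appears twice in the double, and a corner appears once. By Lemma \ref{lem:curves}, either there is one center, which cancels the term $-f(\sigma')$, or there is one cap, to which we assign this term.

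Now apply Lemma \ref{lem:euler} and collect the terms belonging to each component of each $\Omega_k$. For $k=4$ and $t=t_4$, the contributions are
\[
\begin{array}{ll}
N_i&\text{for an island in }Q_i,\\
N_{ij}&\text{for a lens on }\gamma_{ij},\\
N_{12}+N_{13}-N_1&\text{for a band on }\gamma_{12}\text{ and }\gamma_{13},\\
N&\text{for a cap}.
\end{array}
\]
On the boundary of an island, the triangle $p_ip_4p_{4^*}$ has sides $l'_{i4},l'_{i4},2t_4$, so $N_i\geq0$. The other contributions are nonnegative by Lemmas \ref{lem:face} and \ref{lem:boundary}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

In the hyperbolic case, approximate $(\sigma,\sigma')$ by generic pairs, using Lemma \ref{lem:dense}. Since $D$ is continuous, Proposition \ref{prop:generic} gives $D\geq0$. Suppose $r_i'\neq r_i$. At $x_i$ we have $q_i=u_i\neq1$ and $\varphi_i<0<\varphi_j$ for $j\neq i$. So the integral over $C_i$ in \eqref{eq:I} has a positive lower bound for all nearby generic pairs, and $D>0$.

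In the Euclidean case, choose generic hyperbolic pairs with weights $\Phi^{(n)}$ and radii $\epsilon_nr^{(n)}$, $\epsilon_nr'^{(n)}$, where $\epsilon_n\to0$ and $(\Phi^{(n)},r^{(n)},r'^{(n)})\to(\Phi,r,r')$. Rescale all distances by $1/\epsilon_n$. Then $D_n/\epsilon_n\to D$, so $D\geq0$. Moreover $q_i\to u_i:=r_i'/r_i$, and $\varphi_i/\epsilon_n^2$ converges smoothly to
\[
\bar\varphi_i(y)=\tfrac12u_i\big(|y-x_i|^2-r_i^2\big).
\]
A direct computation gives $|\nabla\bar\varphi_i-\nabla\bar\varphi_j|=l'_{ij}$ wherever $\bar\varphi_i=\bar\varphi_j$. So the points where three of these functions agree form smooth curves.

Suppose the $u_i$ are not all equal, and let $S=\{i:u_i=u_1\}$. The function $\min_{i\in S}\bar\varphi_i-\min_{j\notin S}\bar\varphi_j$ is negative at $x_1$ and positive at $x_j$ for $j\notin S$. Its zero set separates the interior of $\sigma$, so it is not contained in these curves. Hence there is an interior point where exactly two indices $i,j$ attain the minimum, and $u_i\neq u_j$. A small piece $\Sigma$ of the wall through this point is a limit of pieces of the rescaled walls $\Sigma_{ij}$. With $\bar s=\bar\varphi_i$, the first sum in \eqref{eq:I} gives
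\[
D\geq\frac{(u_i-u_j)^2}{u_iu_j\,l_{ij}}\int_\Sigma d\bar s\,d\vartheta>0 .
\]
This completes the proof. \qed

\section{Rigidity of Thurston's sphere packings}\label{sec:4}

\subsection{The discrete Hilbert-Einstein functional}

As in \cite{HX,HXZ}, let
\[
\mathcal F(r)=\sum_{e\in E}K_el_e-2\sum_{\sigma\in T}\vol(\sigma),
\]
where the volumes are omitted in the Euclidean case. Let $r$ and $r'$ be two metrics on $(M,\mathcal T,\Phi)$. The definition of $K_e$ gives
\begin{equation}\label{eq:global}
\mathcal F(r')-\mathcal F(r)-\sum_{e\in E}K_e(r)\,(l_e'-l_e)=\sum_{\sigma\in T}D(\sigma,\sigma').
\end{equation}
Call $r$ and $r'$ \emph{equivalent} if they are equal in the hyperbolic case, or proportional in the Euclidean case. By Theorem \ref{thm:compare} and the connectedness of $M$, the right side of \eqref{eq:global} is positive unless $r$ and $r'$ are equivalent.

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
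Add \eqref{eq:global} to the same identity with $r$ and $r'$ exchanged. For inequivalent metrics we get
\[
\sum_{e\in E}\big(K_e(r')-K_e(r)\big)(l_e'-l_e)>0 .
\]
So their Ricci curvatures differ.
\end{proof}

Theorem \ref{thm:scalar} follows from the next result, in which no sign condition is imposed on $r'$.

\begin{theorem}\label{thm:min}
If $r$ satisfies \eqref{eq:sign} and $r'$ is any metric not equivalent to $r$, then
\begin{equation}\label{eq:support}
\mathcal F(r')>\mathcal F(r)+\sum_{i\in V}K_i(r)\,(r_i'-r_i).
\end{equation}
\end{theorem}

\begin{proof}
In the hyperbolic case, the Hessian of $l_{ij}$ in $(r_i,r_j)$ is
\[
\frac{\sin^2\Phi_{ij}}{\sinh^3l_{ij}}
\begin{pmatrix}\cosh l_{ij}\sinh^2r_j&-\sinh r_i\sinh r_j\\-\sinh r_i\sinh r_j&\cosh l_{ij}\sinh^2r_i\end{pmatrix}\geq0;
\]
see \cite[Section 4.1]{HXZ}. In the Euclidean case, $l_{ij}$ is a seminorm in $(r_i,r_j)$. In both cases $l_{ij}$ is convex on $\R^2_{>0}$, and it is linear if $\Phi_{ij}=0$. By \eqref{eq:sign}, each edge therefore satisfies
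\[
K_{ij}(r)\,(l_{ij}'-l_{ij})\geq K_{ij}(r)\Big(\frac{\partial l_{ij}}{\partial r_i}(r_i'-r_i)+\frac{\partial l_{ij}}{\partial r_j}(r_j'-r_j)\Big),
\]
with the derivatives taken at $r$. Sum over the edges and use \eqref{eq:global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
Suppose $r$ and $r'$ are not equivalent.

(a) Adding \eqref{eq:support} to the same inequality with $r$ and $r'$ exchanged gives
\[
\sum_{i\in V}\big(K_i(r')-K_i(r)\big)(r_i'-r_i)>0,
\]
which is a contradiction.

(b) Say $r$ satisfies \eqref{eq:sign}. The Euclidean lengths are homogeneous of degree one in the radii, so $\mathcal F=\sum_iK_ir_i$ for every metric. Then \eqref{eq:support} reads $\sum_iK_i(r')r_i'>\sum_iK_i(r)r_i'$, which is again a contradiction.
\end{proof}

\subsection{Necessity of a sign condition}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Triangulate $S^3$ as the join of a 4-cycle $a_1a_2a_3a_4$ and a 5-cycle $b_1\cdots b_5$, and let $\Phi\equiv\frac\pi2$. Give radius $2$ to $a_1$ and $a_3$, radius $1$ to $a_2$ and $a_4$, and radius $\varrho>0$ to every $b_j$. All tetrahedra are congruent. The edges of the 4-cycle lie in five tetrahedra, and the edges $a_ib_j$ lie in four.

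In the Euclidean case, a tetrahedron with $\Phi\equiv\frac\pi2$ is realized by the points $r_i\mathbf e_i\in\R^4$, where the $\mathbf e_i$ are orthonormal. It is non-degenerate, and with $\kappa_i=1/r_i$,
\[
\cos\beta_{ij}=\frac{\kappa_k\kappa_l}{\sqrt{(|\kappa|^2-\kappa_k^2)(|\kappa|^2-\kappa_l^2)}},\qquad
\frac{\partial l_{ij}}{\partial r_i}=\frac{r_i}{l_{ij}} .
\]
For $a\in\{a_1,a_2\}$, we therefore have
\[
K_a=2\,(2\pi-5\beta_{a_1a_2})\frac{r_a}{\sqrt5}+5\,(2\pi-4\beta_{ab_1})\frac{r_a}{\sqrt{r_a^2+\varrho^2}} .
\]
As $\varrho\to0$, we have $\beta_{a_1a_2}\to0$ and $\beta_{ab_1}\to\frac\pi2$, so $K_{a_1}-K_{a_2}\to4\pi/\sqrt5$. As $\varrho\to\infty$, we have $\beta_{a_1a_2}\to\frac\pi2$ and the second term tends to $0$, so $K_{a_1}-K_{a_2}\to-\pi/\sqrt5$. Hence $K_{a_1}=K_{a_2}$ for some $\varrho$. For this value, all the $a_i$ have the same scalar curvature, and so do all the $b_j$. Rotating the 4-cycle by one step gives a second metric with the same scalar curvature, and it is not proportional to the first.

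In the hyperbolic case, fix a compact interval of values of $\varrho$ at whose ends $K_{a_1}-K_{a_2}$ has opposite signs. Multiply all radii by a small $\epsilon>0$. The resulting hyperbolic tetrahedra are non-degenerate, and their curvatures converge uniformly to the Euclidean ones as $\epsilon\to0$. So the sign change persists, and the same argument applies.
\end{proof}

\end{document}
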